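\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cj}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{A simultaneous removal lemma for linear configurations\\ in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
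\maketitle

\begin{abstract}
Vena's removal lemma says that if a linear system over a finite abelian group has few solutions in $X_1\times\dots\times X_m$, then deleting a few elements from each $X_i$ destroys them all. The deleted elements depend on the system. We strengthen the lemma so that they can be chosen before the system is known. For any system, a single deletion serves all translations of the variables that are, up to bounded index, pairwise independent of the others, and no other variable can be included. In particular, for a system of finite complexity one deletion serves every right-hand side. In groups of prime order, one deletion serves all systems of finite complexity, whatever their coefficients. We show that this last statement fails in $\F_2^n$.
\end{abstract}

\section{Introduction}

The triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS} says that a graph with few triangles is close to a graph with none. It implies Roth's theorem, and its extension to hypergraphs \cite{Gow,NRS,RSk} implies Szemer\'edi's theorem. This paper concerns the arithmetic analogues of these results, and asks how much the deleted set has to depend on the configuration being removed.

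\subsection{Arithmetic removal lemmas}

Green \cite{Gre} proved a removal lemma for one equation in a finite abelian group, and Kr\'al', Serra and Vena \cite{KSV09} deduced it from graph removal. Systems over finite fields were treated in \cite{KSV12,Sha}. Integer systems were treated, under a condition on their minors, in finite abelian groups \cite{KSV13} and in compact abelian groups \cite{CSV}. Vena \cite{Vena} obtained a removal lemma for all systems of homomorphisms of finite abelian groups. We state it in terms of subgroups.

A \emph{system} with $m\ge2$ variables is a subgroup $S$ of a product $G_1\times\dots\times G_m$ of finite abelian groups such that each projection $\pi_i:S\to G_i$ is onto. A homomorphism $A:G^m\to G^k$ gives the system $S=\ker A$ with $G_i=\pi_i(S)$, and then $b+S$ is the solution set of $Ax=Ab$. Throughout, $X=X_1\times\dots\times X_m$ with $X_i\subset G_i$, and
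\[
\dens(X,b+S)=|X\cap(b+S)|/|S|\qquad (b\in G_1\times\dots\times G_m).
\]
An \emph{$\eps$-reduction} of $X$ is a set $Y=Y_1\times\dots\times Y_m$ with $Y_i\subset X_i$ and $|X_i\setminus Y_i|\le\eps|G_i|$ for all $i$.

\begin{theorem}[Vena, Theorems 2 and 4 in \cite{Vena}]\label{t.vena}
For all $m$ and $\eps>0$ there is $\delta>0$ with the following property. For every system $S$ with $m$ variables, every $X$ and every $b$, some $\eps$-reduction $Y$ of $X$ satisfies
\begin{equation}\label{e.removal}
\dens(X,b+S)<\delta\quad\Longrightarrow\quad Y\cap(b+S)=\emptyset .
\end{equation}
\end{theorem}

Here $\delta$ is independent of $S$ and $b$, but $Y$ depends on both. A union bound gives a common $Y$ only for a bounded number of cosets. The closest earlier work to ours is the removal lemma for popular sums of Matom\"aki and Shao \cite[Theorem 3.2]{MS}. They observed that for the equation $x_1+\dots+x_m=c$, with $m\ge3$, Green's Fourier-analytic argument gives one deletion that works for every $c$. Ordinary Fourier analysis does not control general systems, such as the one describing four-term progressions.

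\subsection{Main notions and results}

Let $\pi_{ij}$ be the projection to $G_i\times G_j$, and put
\[
\kappa_i(S)=\max_{j\ne i}\,[\,G_i\times G_j:\pi_{ij}(S)\,].
\]
Thus $\kappa_i(S)=1$ means that the $i$-th coordinate of a random solution is independent of each other coordinate. Following \cite{GTlin}, we say that $S$ has \emph{finite complexity} if $\kappa_i(S)=1$ for all $i$.

\begin{theorem}[Simultaneous removal lemma]\label{t.main}
For all $m,K$ and $\eps>0$ there is $\delta>0$ with the following property. Let $S$ be a system with $m$ variables, and let $I$ be a set of indices with $\kappa_i(S)\le K$ for all $i\in I$. Then every $X$ has a single $\eps$-reduction $Y$ that satisfies \eqref{e.removal} for all $b$ with $b_j=0$ for $j\notin I$.
\end{theorem}

The case $I=\emptyset$, applied to a translate of $X$, is Theorem~\ref{t.vena}. If $S$ has finite complexity, then $Y$ works for every coset of $S$. The same holds for $m$-term progressions in any cyclic group, where $\kappa_i\le m-1$. A mixed example is the corner together with its side, $((x,y),(x+d,y),(x,y+d),d)$, for which we may take $I=\{4\}$. As in \cite{Vena}, nothing need be deleted from a set $X_i=G_i$: apply the theorem to the projection of $S$ to the other coordinates.

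The condition on $I$ is necessary for every system.

\begin{proposition}\label{p.sharp}
For every $\delta>0$ there is $K$ such that, for any system $S$ with $m$ variables and $\kappa_i(S)>K$, the conclusion of Theorem~\ref{t.main} fails for $I=\{i\}$, $\eps=1/(5m)$ and some $X$.
\end{proposition}

One may next ask for a reduction that is independent of $S$ as well. It exists in groups of prime order.

\begin{theorem}[One deletion for all systems]\label{t.prime}
For all $m$ and $\eps>0$ there is $\delta>0$ with the following property. For every prime $p$ and all $X_1,\dots,X_m\subset\Z_p$, a single $\eps$-reduction $Y$ of $X$ satisfies \eqref{e.removal} for all systems $S\le\Z_p^m$ of finite complexity and all $b\in\Z_p^m$.
\end{theorem}

It does not exist in general abelian groups.

\begin{proposition}\label{p.five}
There is $c>0$ such that, for infinitely many $n$, the group $G=\F_2^n$ has a subset $B$ with $|B|\ge c|G|$ and the following property. For every $x\in B^5$ there is a system $S\le G^5$ of finite complexity with $B^5\cap(x+S)=\{x\}$.
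\end{proposition}

For large $n$, the only subset of $B^5$ that satisfies \eqref{e.removal} for all these cosets is empty.

\subsection{An application}

Theorem~\ref{t.prime} gives a form of Szemer\'edi's theorem in which each term of the progression has its own base point and an arbitrary coefficient.

\begin{corollary}
For every $\eps>0$ there are $\delta_2,\delta_3,\ldots>0$ such that every $B\subset\Z_p$ has a subset $B^*$, with $|B\setminus B^*|\le\eps p$, for which
\[
\bigl|\{(u,d)\in\Z_p^2:\ y_i+u+\lambda_i d\in B\text{ for all }i\le m\}\bigr|\ge\delta_m p^2
\]
whenever $m\ge2$, $y_1,\dots,y_m\in B^*$ and $\lambda_1,\dots,\lambda_m\in\Z_p$ are distinct.
\end{corollary}

\begin{proof}
The system $\{(u+\lambda_id)_i\}$ has finite complexity. For each $m$ apply Theorem~\ref{t.prime} to $B^m$ with $\eps/(m2^m)$, and intersect all the sets $Y_i$ obtained.
\end{proof}

\subsection{Outline of the paper}

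We pass to an ultraproduct and delete the points that are not density points in a suitable sense, as Elek and Szegedy \cite{ES} did for hypergraphs. The difficulty is that one null set must serve uncountably many translations. Section~\ref{s.nil} derives from the inverse theorem for the Gowers norms an algebraic structure that is valid at every point. Section~\ref{s.density} uses it to construct the density points. Theorems~\ref{t.main} and~\ref{t.prime} are proved in Sections~\ref{s.main} and~\ref{s.prime}, and Propositions~\ref{p.sharp} and~\ref{p.five} in Section~\ref{s.examples}.

\section{Nilcharacters on limit groups}\label{s.nil}

The notions in this section are versions of the nilcharacters of Green, Tao and Ziegler \cite{GTZ} and of Szegedy's higher order dual groups \cite{SzH}. We derive the properties that we need from the inverse theorem.

\subsection{Preliminaries}

Fix a non-principal ultrafilter $\cU$ on $\mathbb N$. A \emph{limit group} $G$ is an ultraproduct of finite abelian groups $G^{(n)}$, with its Loeb probability measure $\mu$. Sets and maps are \emph{internal} if they are ultraproducts of sets and maps. All subgroups of limit groups, and all homomorphisms between them, are taken to be internal. A measurable set can be approximated in measure by internal subsets. Hence a surjective homomorphism maps conull sets to conull sets.

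Let $\cA(G)$ be the algebra of functions $f(x)=\lim_{\cU}f_n(x_n)$, where the $f_n:G^{(n)}\to\mathbb C$ are uniformly bounded. It is closed under uniform limits, and every bounded measurable function agrees almost everywhere with a member of it. We have $\E f=\lim_\cU\E f_n$, so Fubini's theorem holds for these functions. Members of $\cA(G)$ are defined at every point, and \emph{uniform} convergence refers to every point. In contrast, $\|f\|_\infty$ denotes the essential supremum. We write $T^gf(x)=f(x+g)$, and $\cj$ for complex conjugation.

The Gowers seminorms are given by
\[
\|f\|_{U^d}^{2^d}=\E_{x\in G,\,h\in G^d}\prod_{\omega\in\{0,1\}^d}\cj^{|\omega|}f(x+\omega\cdot h).
\]
They increase with $d$ and satisfy the standard inequalities \cite[Appendix B]{GTlin}
\begin{align}
\Bigl|\E_{x,h}\prod_\omega f_\omega(x+\omega\cdot h)\Bigr|&\le\prod_\omega\|f_\omega\|_{U^d},\label{e.gcs}\\
\Bigl|\E_{h}\,f(h_1+\dots+h_d)\prod_{l=1}^dv_l(h)\Bigr|&\le\|f\|_{U^d},\label{e.box}
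\end{align}
where $|v_l|\le1$ and $v_l$ does not depend on $h_l$.

We use the following inverse theorem of Candela and Szegedy. A \emph{morphism} from an abelian group to a nilspace is a map sending each cube $(x+\omega\cdot h)_\omega$ to a cube. Filtered nilmanifolds and polynomial sequences are as in \cite{GTorb}.

\begin{theorem}[Theorems 1.6 and 1.7 in \cite{CS}; for (ii) see also \cite{Man}]\label{t.inverse}
Fix $j\ge1$ and $\eta>0$. Let $f$ be a function on a finite abelian group with $|f|\le1$ and $\|f\|_{U^{j+1}}\ge\eta$.
\begin{enumerate}
\item[(i)] We have $|\E f\,\overline{F\circ\phi}|\gg_{j,\eta}1$, where $\phi$ is a morphism into a compact $j$-step nilspace from a finite list depending only on $j,\eta$, and $F$ is $1$-bounded and $O_{j,\eta}(1)$-Lipschitz.
\item[(ii)] If the group is $\Z_p$, the list may be taken to consist of filtered nilmanifolds $\cG/\Gamma$ of degree at most $j$, with $\phi(x)=g(x)\Gamma$ for a polynomial sequence $g$ that is $p$-periodic modulo $\Gamma$.
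\end{enumerate}
\end{theorem}

We need only the following facts about a compact $j$-step nilspace $\Omega$; see \cite{Can}. Its cube sets are closed. A compact abelian group $A$ acts freely and continuously on it. The quotient $\Omega/A$ is a compact $(j-1)$-step nilspace, which is a point if $j=1$, and the quotient map sends cubes to cubes. Two $(j+1)$-cubes with the same image differ by a tuple $(a_\omega)$ of elements of $A$ with $\sum(-1)^{|\omega|}a_\omega=0$.

\subsection{Nilcharacters}

For a subalgebra $\cC\subset\cA(G)$, let $\cC^{[d]}$ be the uniformly closed span of the functions $\prod_{\omega\in\{0,1\}^d}u_\omega(x+\omega\cdot h)$ on $G\times G^d$, with $u_\omega\in\cC$.

\begin{definition}
Let $\cC_0(G)$ consist of the constants. For $j\ge1$, a \emph{nilcharacter of degree $j$} is a finite tuple $\chi=(\chi_a)$ in $\cA(G)$ such that $\sum_a|\chi_a|^2=1$ everywhere and, for each choice of indices $\mathbf a=(a_\omega)$,
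\[
\Psi_{\mathbf a}(x,h):=\prod_{\omega\in\{0,1\}^{j+1}}\cj^{|\omega|}\chi_{a_\omega}(x+\omega\cdot h)\quad\text{belongs to }\cC_{j-1}^{[j+1]}.
\]
A \emph{component} of degree $j$ is a scalar multiple of an entry of such a tuple. Let $\cC_j(G)$ be the uniformly closed span of these components, and $Z_j(G)$ its closure in $L^2$.
\end{definition}

Nilcharacters are closed under tensor products, conjugation and composition with affine maps. If $u\in\cC_{j-1}$ and $|u|\le1$, then $(u,\sqrt{1-|u|^2})$ is a nilcharacter of degree $j$. So the $\cC_j$ form an increasing sequence of translation-invariant $C^*$-algebras, and $Z_j$ is the $L^2$ space of the $\sigma$-algebra generated by $\cC_j$. The normalisation lets us solve for the factor at any vertex $\omega_0$:
\begin{equation}\label{e.solve}
\cj^{|\omega_0|}\chi_{a_{\omega_0}}(x+\omega_0\cdot h)=\sum_{(a_\omega)_{\omega\ne\omega_0}}\Psi_{\mathbf a}(x,h)\prod_{\omega\ne\omega_0}\cj^{|\omega|+1}\chi_{a_\omega}(x+\omega\cdot h).
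\end{equation}

\begin{lemma}\label{l.null}
Let $j\ge0$ and $f\in\cA(G)$. Then $\|f\|_{U^{j+1}}=0$ if and only if $f\perp Z_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Suppose that $\|f\|_{U^{j+1}}=0$. We show by induction on $i\le j$ that $\|fu\|_{U^{j+1}}=0$ for $u\in\cC_i$, which gives $\E fu=0$. We may assume that $u$ is a component of degree $i\ge1$. Splitting $\{0,1\}^{j+1}$ into parallel faces of dimension $i+1$ shows that $\prod_\omega\cj^{|\omega|}u(x+\omega\cdot h)\in\cC_{i-1}^{[j+1]}$. The claim follows from \eqref{e.gcs} and the inductive hypothesis.

Suppose that $\|f\|_{U^{j+1}}>0$. Taking limits in Theorem~\ref{t.inverse}(i), we find that $f$ is not orthogonal to some $F\circ\phi$. Here $\phi$ is a limit of morphisms into a compact $j$-step nilspace $\Omega$, and $F$ is continuous. We show by induction on $j$ that every such $F\circ\phi$ lies in $\cC_j$.

By Fourier approximation on $A$, we may assume that $|F|\le1$ and that $F$ has a frequency $\gamma\in\widehat A$, meaning that $F(y+a)=\gamma(a)F(y)$. As the action is free, for each point some continuous function of frequency $\gamma$ is non-zero there. By compactness and normalisation, $F$ is one of finitely many continuous functions $F_l$ of frequency $\gamma$ with $\sum|F_l|^2=1$. On the set of $(j+1)$-cubes, a product $\prod\cj^{|\omega|}F_{l_\omega}(y_\omega)$ is a continuous function of the image of the cube in $\Omega/A$. By Stone--Weierstrass and the inductive hypothesis, $(F_l\circ\phi)$ is a nilcharacter of degree $j$.
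\end{proof}

The point of the next lemma is that membership of $\cC_{j-1}$ holds with no exceptional null set.

\begin{lemma}\label{l.dich}
\begin{enumerate}
\item[(a)] Let $\chi$ be a nilcharacter of degree $j\ge1$. Either all its entries lie in $\cC_{j-1}$, in which case we call it \emph{trivial}, or all are orthogonal to $Z_{j-1}$. For every $g\in G$ the nilcharacter $\chi\otimes T^g\overline\chi$ is trivial.
\item[(b)] Let $j\ge0$, $d\ge1$, and $f_\omega\in\cA(G)\cap Z_j$ for $\omega\in\{0,1\}^d\setminus\{0\}$. Then the function $x\mapsto\E_h\prod_{\omega\ne0}f_\omega(x+\omega\cdot h)$ lies in $\cC_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each fixed $x$ and $\omega\ne0$, the point $x+\omega\cdot h$ is uniformly distributed. This gives (b) for $j=0$. Assume (b) for $j-1$.

\emph{Proof of (a).} If all entries of a nilcharacter of degree $j$ lie in $Z_{j-1}$, then it is trivial: average \eqref{e.solve}, with $\omega_0=0$, over $h$ and apply (b) for $j-1$.

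Let $\theta=\chi\otimes T^g\overline\chi$. Setting $h_{j+1}=g$ in $\Psi_{\mathbf a}$ shows that the alternating products of entries of $\theta$ over $j$-dimensional cubes lie in $\cC_{j-1}^{[j]}$. As in \eqref{e.solve}, each entry $\theta_a(x)$ is therefore a uniform limit on $G\times G^j$ of sums of functions $u(x)\prod_{\omega\ne0}v_\omega(x+\omega\cdot h)$, with $u\in\cC_{j-1}$ and $v_\omega\in\cA(G)$. Let $f\in\cA(G)$ be orthogonal to $Z_{j-1}$. Then $\|u\overline f\|_{U^j}=0$ by Lemma~\ref{l.null}, so $\theta_a\perp f$ by \eqref{e.gcs}. Taking $f=\theta_a-\E(\theta_a|Z_{j-1})$ gives $\theta_a\in Z_{j-1}$. Hence $\theta$ is trivial.

Finally, suppose that $c=\E\chi_bu\ne0$ for some $b$ and some $u\in\cC_{j-1}$. Then $\overline c\chi_a=\E_g\,\chi_a\overline{T^g(\chi_bu)}$, and each function under the average lies in $\cC_{j-1}$. By Fubini, $\chi_a$ is orthogonal to every $f$ as above. So $\chi_a\in Z_{j-1}$ for all $a$, and $\chi$ is trivial.

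\emph{Proof of (b).} A small change to one $f_\omega$ in $L^1$ makes a uniformly small change to the average. So it suffices to treat $\E_h\prod_{\omega}f_\omega(x+\omega\cdot h)$ when every $f_\omega$ is a component of degree $j$. Here we also allow a factor at $\omega=0$.

If $|\omega|>j$, apply \eqref{e.solve} on a $(j+1)$-dimensional face with top vertex $\omega$. This writes the product as a uniform limit of sums of products of the same kind, in which $f_\omega\in\cC_{j-1}$ and only factors at vertices $\le\omega$ have changed. Doing so in order of decreasing $|\omega|$, we may assume that $f_\omega\in\cC_{j-1}$ whenever $|\omega|>j$.

If $f_\omega\in\cC_{j-1}$ for all $\omega\ne0$, the average lies in $f_0\cC_{j-1}\subset\cC_j$. Otherwise take a maximal $\omega\ne0$ with $f_\omega\notin\cC_{j-1}$. Then $|\omega|\le j$, and $f_\omega\perp Z_{j-1}$ by (a). Fix $x$ and all $h_l$ with $\omega_l=0$. The factors at vertices $\ge\omega$ multiply to $f(\omega\cdot h)$ for some $f\perp Z_{j-1}$. Each other factor omits one of the free variables. By \eqref{e.box} and Lemma~\ref{l.null}, the average is zero for every $x$.
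\end{proof}

\subsection{The grading}\label{s.grading}

Fix $j\ge1$, and call $\chi,\chi'$ equivalent if $\chi\otimes\overline{\chi'}$ is trivial. By Lemma~\ref{l.dich} and the normalisation, this is an equivalence relation, and the classes form an abelian group $\Xi_j(G)$ under $\otimes$. We give it the discrete topology. For a class $\xi$ with representative $\chi$, put $W_\xi=\sum_a\chi_a\cC_{j-1}$. The identity $\chi'_b=\sum_a\chi_a(\overline{\chi_a}\chi'_b)$ shows that $W_\xi$ depends only on $\xi$. By Lemma~\ref{l.dich}, these spaces are translation-invariant and mutually orthogonal. Moreover $W_0=\cC_{j-1}$, $W_\xi W_\zeta\subset W_{\xi+\zeta}$ and $\cj W_\xi=W_{-\xi}$, and their sum $W$ is uniformly dense in $\cC_j$. Testing against the functions $\chi_bu$ with $u\in\cC_{j-1}$ shows that the projection of $f$ to the $L^2$-closure of $W_\xi$ is
\begin{equation}\label{e.proj}
f_\xi=\sum_a\chi_a\,\E(f\overline{\chi_a}\,|\,Z_{j-1}).
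\end{equation}

For a character $\alpha$ of $\Xi_j(G)$, define a unitary operator on $Z_j$ by $R_\alpha f=\sum_\xi\alpha(\xi)f_\xi$. It restricts to a $*$-automorphism of $W$. So for $f\ge0$ and $P\in W$ we have $\langle R_\alpha f,|P|^2\rangle=\langle f,|R_\alpha^{-1}P|^2\rangle\ge0$. Thus $R_\alpha$ preserves almost everywhere inequalities. As it fixes the constants, it does not increase $\|\cdot\|_\infty$. Since $f_\xi=\int\overline{\alpha(\xi)}R_\alpha f\,d\alpha$, we obtain
\begin{equation}\label{e.contract}
\|f_\xi\|_\infty\le\|f\|_\infty .
\end{equation}

A surjective homomorphism $\psi:H\to G$ induces a homomorphism $\psi^*:\Xi_j(G)\to\Xi_j(H)$. It is injective, because a nilcharacter is trivial exactly when one of its entries has non-zero $U^j$ seminorm. For every $x\in G$, the isometry $f\mapsto f(x+\psi(\cdot))$ maps $W_\xi$ into $W_{\psi^*\xi}$.

\section{Density points}\label{s.density}

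\begin{definition}
A subset of $\cA(H)$ is \emph{typical} if, for all members $F_1,\dots,F_r$ and all $\eta>0$, the set $\{y:|F_l(y)-F_l(0)|<\eta\text{ for all }l\}$ has positive measure.
\end{definition}

If $Q$ lies in the unital $*$-algebra generated by a typical set, then $Q(0)$ lies in the essential range of $Q$. In the other direction we have the following criterion.
\begin{itemize}
\item[$(*)$] A set is typical if each inequality $\sum_l|F_l-q_l|\ge c$ that holds almost everywhere also holds at $0$. Here the $F_l$ are members of the set, $q_l\in\mathbb Q(\sqrt{-1})$ and $c\in\mathbb R$.
\end{itemize}
Indeed, if the definition fails for $F_l$ and $\eta$, take $c=\eta/2$ and $\sum|F_l(0)-q_l|<c$. For a countable set $\cF$ of functions, let $\cF^+$ be the countable set of all such sums with $F_l\in\cF$.

\subsection{Structured functions}

A \emph{pattern} of length $m$ in $G$ is a limit group $H$ together with surjective homomorphisms $\psi_1,\dots,\psi_m:H\to G$. A family of patterns of length $m$ is \emph{tame} if, for every $j\ge1$ and every countable subgroup $\Lambda\le\Xi_j(G)$, it gives rise to only countably many groups
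\begin{equation}\label{e.rel}
D=\Bigl\{(\xi_1,\dots,\xi_m)\in\Lambda^m:\ \sum_i\psi_i^*\xi_i=0\Bigr\}.
\end{equation}
A single pattern is of course tame. The next result is the main step of the paper. For the pattern with $\psi_i=\mathrm{id}$ it is an analogue of Johnson's theorem on liftings that commute with a distal flow \cite{Joh}.

\begin{proposition}\label{p.nil}
Fix a tame family of patterns in $G$, an integer $j\ge0$ and a countable set $\cF\subset\cA(G)\cap Z_j(G)$. There is a conull set $G'\subset G$ such that, for every pattern in the family and all $x_1,\dots,x_m\in G'$, the set
\[
\cC_j(H)\cup\{f(x_i+\psi_i(\cdot)):\ f\in\cF,\ i\le m\}
\]
is typical.
\end{proposition}

\begin{proof}
We use induction on $j$. If $j=0$, each $f$ is constant almost everywhere, and we let $G'$ be the set where all of them take these values. Let $j\ge1$.

\emph{Choice of $G'$.} Take a countable subgroup $\Lambda\le\Xi_j(G)$ such that $f=\sum_{\xi\in\Lambda}f_\xi$ for all $f\in\cF^+$. Fix a nilcharacter in each class $\xi\in\Lambda$. Fix also representatives in $\cA(G)$ of all the conditional expectations in \eqref{e.proj}, so that each $f_\xi$ is defined at every point. Let $\cF_0\subset Z_{j-1}$ be the countable set of these representatives.

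For each of the countably many groups $D$ in \eqref{e.rel}, choose finitely supported positive definite functions $p^D_t$ on $\Lambda^m/D$, with $p^D_t(0)=1$ and $p^D_t\to1$ pointwise. One may take $|\Phi_t\cap(\Phi_t+\cdot)|/|\Phi_t|$ for a F\o lner sequence $(\Phi_t)$. The map $\iota_i:\Lambda\to\Lambda^m/D$ given by the $i$-th coordinate is injective, since $\psi_i^*$ is. Hence
\[
f^{D,i,t}=\sum_{\xi\in\Lambda}p_t^D(\iota_i\xi)f_\xi
\]
is a finite sum. It tends to $f$ in $L^2$. After passing to a subsequence for each $D$, it tends to $f$ almost everywhere, for all $f\in\cF^+$ and all $i$. Let $G'$ be the set on which all these limits hold, intersected with the conull set that the inductive hypothesis provides for $\cF_0$.

Now fix a pattern, with its group $D$, and points $x_i\in G'$. By $(*)$ it suffices to show the following: if $F\in\cC_j(H)$ is real, $f_i\in\cF^+$ and
\begin{equation}\label{e.ineq}
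F(y)+\sum_if_i(x_i+\psi_iy)\ge0
\end{equation}
for almost every $y$, then \eqref{e.ineq} holds at $y=0$. Approximating $F$ uniformly from above, we may assume that it is a finite sum of members of the spaces $W_\zeta$.

\emph{Smoothing.} Identify $\Lambda^m/D$ with the subgroup $\sum_i\psi_i^*\Lambda$ of $\Xi_j(H)$, and let $M$ be its compact dual. The function $p_t^D$ is the Fourier transform of a probability measure $\nu_t$ on $M$, and $\nu_t$ tends weakly to the point mass at the identity. Write $\varphi$ for the sum over $i$ in \eqref{e.ineq}. Then $R_\alpha\varphi$ depends only on the restriction $\beta\in M$ of $\alpha$, and we denote it by $R_\beta\varphi$.

Let $\eta>0$. The characters $\alpha$ with $\|R_\alpha F-F\|_\infty<\eta$ form an open neighbourhood of the identity. Restriction of characters is surjective and open, so their image $U\subset M$ is also an open neighbourhood of the identity. Given $\beta\in M$, apply $R_\alpha$ to \eqref{e.ineq} for an extension $\alpha$ of $\beta$, chosen in the first neighbourhood if $\beta\in U$. This gives
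\[
F+\eta+2\|F\|_\infty1_{\beta\notin U}+R_\beta\varphi\ge0\quad\text{almost everywhere.}
\]
Integrate this $L^2$-valued function of $\beta$ against $\nu_t$. Since $\nu_t(U)\to1$, for large $t$ the function
\[
P_t(y)=F(y)+2\eta+\sum_if_i^{D,i,t}(x_i+\psi_iy)
\]
is non-negative almost everywhere.

\emph{Evaluation at the origin.} Let $\cR$ be the $*$-algebra generated by $\cC_{j-1}(H)$ and the functions $u(x_i+\psi_i(\cdot))$ with $u\in\cF_0$. It is contained in $Z_{j-1}(H)$. By the inductive hypothesis, $|Q(0)|\le\|Q\|_\infty$ for $Q\in\cR$. We claim that the same inequality holds on the algebra $\sum_\zeta\cR W_\zeta$, which contains $P_t$.

Let $P$ be a sum of $r$ members of spaces $\cR W_\zeta$. Expanding and collecting terms gives $P^\ell=\sum_\zeta P_{\ell,\zeta}$, with at most $(\ell+1)^r$ terms $P_{\ell,\zeta}\in\cR W_\zeta$. Each term is the projection of $P^\ell$ to the closure of $W_\zeta$, and $|P_{\ell,\zeta}|^2\in\cR$. So \eqref{e.contract} gives
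\[
|P(0)|^\ell\le\sum_\zeta\|P_{\ell,\zeta}\|_\infty\le(\ell+1)^r\|P\|_\infty^\ell .
\]
Taking $\ell$-th roots and letting $\ell\to\infty$ proves the claim.

Applied to $\|P_t\|_\infty-P_t$, the claim gives $\operatorname{Re}P_t(0)\ge0$. By the choice of $G'$ we have $f_i^{D,i,t}(x_i)\to f_i(x_i)$. Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Adding arbitrary functions on faces}

The variables outside $I$ are not controlled by the Gowers norms. To include them we run Tao's infinitary proof of hypergraph removal \cite{Tao} relative to $Z_k$.

Let $V=\prod_{l}V_l$ be a finite product of limit groups. For a set $e$ of indices write $V_e=\prod_{l\in e}V_l$, let $v_e$ be the projection of $v\in V$, and regard $\cA(V_e)$ as a subalgebra of $\cA(V)$. Let $\cE$ be a family of index sets that is closed under taking subsets.

\begin{proposition}\label{p.faces}
Fix $k$ and $m$. Let $\cF\subset\cA(V)\cap Z_k(V)$ and $\cF_e\subset\cA(V_e)$, for $e\in\cE$, be countable. There are conull sets $V'\subset V$ and $V_e'\subset V_e$ such that
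\[
\{T^{x_i}f:\ f\in\cF,\ i\le m\}\cup\{T^vf:\ f\in\cF_e,\ e\in\cE\}
\]
is typical whenever $x_1,\dots,x_m\in V'$ and $v_e\in V'_e$ for all $e\in\cE$.
\end{proposition}

\begin{proof}
Let $\cY_a$ be the $\sigma$-algebra generated by $\cC_k(V)$, the null sets and the $\cA(V_e)$ with $e\in\cE$, $|e|\le a$. We prove the statement by induction on $a$, under the assumption that the members of all the $\cF_e$ are $\cY_a$-measurable. For large $a$ this is no restriction.

If $a=0$, all the functions lie in $Z_k(V)$. Apply Proposition~\ref{p.nil} to them, with the pattern consisting of $m+|\cE|$ copies of the identity, to obtain $V'$. Let $V_e'$ be the projection of $V'$. This suffices because, for $f\in\cF_e$, the function $T^vf$ depends only on $v_e$.

Let $a\ge1$. We first record a locality property. Suppose that $\cY$ is generated by $\cY_{a-1}$ and finite internal partitions $\cP_e$ of $V_e$, for $e\in\cE$ with $|e|=a$. For $d\in\cE$, let $\cY[d]$ be the $\sigma$-algebra on $V_d$ generated by $\cC_k(V_d)$, the $\cA(V_e)$ with $e\subset d$ and $|e|<a$, and the $\cP_e$ with $e\subset d$. Then
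\begin{equation}\label{e.local}
\E(f\,|\,\cY)=\E(f\,|\,\cY[d])\qquad\text{for }f\in\cA(V_d).
\end{equation}
Indeed, $\cY[d]\subset\cY$, and fixing the coordinates outside $d$ turns every generator of $\cY$ into a $\cY[d]$-measurable function. So by Fubini, $f-\E(f|\cY[d])$ is orthogonal to every product of generators.

For a cell $P\in\cP_e$, choose $w_P\in\cA(V_e)$ representing $\E(1_P|\cY_{a-1})$; this is possible by \eqref{e.local}. Again by \eqref{e.local}, conditioning also on the partitions $\cP_{e'}$ with $e'\ne e$ does not change this expectation. Hence, for cells $P_e\in\cP_e$,
\begin{equation}\label{e.indep}
\E\Bigl(\prod_e1_{P_e}\Bigm|\cY_{a-1}\Bigr)=\prod_ew_{P_e}.
\end{equation}

Choose increasing sequences of partitions $\cP_e^t$, with associated $\sigma$-algebras $\cY^t$, so that all the given functions are measurable in $\bigvee_t\cY^t$. For $f\in\cF_d^+$, use \eqref{e.local} to represent $\E(f|\cY^t)$ by
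\[
f^t=\sum_C1_C\,u_{f,t,C}.
\]
Here $C$ runs over the cells of $\bigvee_{e\subset d}\cP_e^t$, and $u_{f,t,C}\in\cA(V_d)$ is $\cY_{a-1}$-measurable. Apply the inductive hypothesis to $\cF^+$ and to all the functions $u_{f,t,C}$ and $w_P$. Then remove null sets so that $f^t\to f$ on $V_d'$, by martingale convergence, and so that $w_P>0$ on $P\cap V_e'$ for every cell $P$ of every $\cP_e^t$.

Fix $x_i$ and $v$ as in the statement. By $(*)$, after a translation, we must show that if
\[
\sum_iT^{x_i-v}f_i+\sum_{d\in\cE}f_d-c\ge0\qquad(f_i\in\cF^+,\ f_d\in\cF_d^+)
\]
holds almost everywhere, then it holds at $v$. Conditioning on $\cY^t$ fixes the first sum, which lies in $Z_k(V)$, and replaces $f_d$ by $f_d^t$. Let $P_e\in\cP_e^t$ be the cell containing $v_e$. On the intersection of these cells, $f_d^t$ equals one of its coefficients, say $u_d$. Put
\[
Q=\sum_iT^{x_i-v}f_i+\sum_du_d-c.
\]
Then $Q\prod1_{P_e}\ge0$ almost everywhere, so $Q\prod w_{P_e}\ge0$ almost everywhere by \eqref{e.indep}. By the inductive hypothesis this holds at $v$, where all the $w_{P_e}$ are positive. Thus $\sum f_i(x_i)+\sum f_d^t(v)\ge c$. Let $t\to\infty$.
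\end{proof}

\section{Proof of Theorem~\ref{t.main}: translations}\label{s.main}

Let $S\le G_1\times\dots\times G_m$ be an ultraproduct of systems, and let $N_j$ be the kernel of $\pi_j:S\to G_j$. We need the following form of the generalised von Neumann inequality.

\begin{lemma}\label{l.vn}
Suppose that $\kappa_i(S)$ is finite. Let $f_j\in\cA(G_j)$ for all $j$, with $f_i\perp Z_m(G_i)$. Then $\E_{s\in S}\prod_jf_j(x_j+s_j)=0$ for every $x$.
\end{lemma}

\begin{proof}
The index of $\pi_i(N_j)$ in $G_i$ equals that of $\pi_{ij}(S)$ in $G_i\times G_j$. So $H=\bigcap_{j\ne i}\pi_i(N_j)$ has finite index. Choose internal maps $n_j:H\to N_j$ with $\pi_in_j(h)=h$. Replace $s$ by $s+\sum_{j\ne i}n_j(h_j)$ and average over the $h_j\in H$. The $j$-th factor does not depend on $h_j$. By \eqref{e.box}, for fixed $s$ the average is $O(\|f_i(z+\cdot)\|_{U^{m-1}(H)})$, where $z=x_i+s_i$. This seminorm is a constant multiple of $\|f_i1_{z+H}\|_{U^{m-1}(G_i)}$. The function $1_{z+H}$ is a finite combination of characters, so it lies in $\cC_1$. Hence $f_i1_{z+H}\perp Z_m$, and the seminorm vanishes by Lemma~\ref{l.null}.
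\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose that for some $m,K,\eps$ there is a counterexample with $\delta=1/n$ for every $n$, and take the ultraproduct. We may assume that $I$ is fixed; let $J$ be its complement. To reach a contradiction, it suffices to find internal sets $Y_i\subset X_i$ with $\mu(X_i\setminus Y_i)<\eps$ such that
\begin{equation}\label{e.goal}
\E_{s\in S}\prod_{i=1}^m1_{X_i}(x_i+s_i)>0
\end{equation}
for every $x\in\prod Y_i$ that agrees on $J$ with an element of $S$.

For $i\in I$, let $f_i\in\cA(G_i)$ be a non-negative representative of $\E(1_{X_i}|Z_m)$. It is positive almost everywhere on $X_i$. For $j\in J$, let $f_j=1_{X_j}$. By Lemma~\ref{l.vn}, replacing each $1_{X_i}$ by $f_i$ does not change the average in \eqref{e.goal}.

Let $V=S\times\prod_{j\in J}N_j$, with factors indexed by $\{0\}\cup J$, and let $\sigma:V\to S$ be the sum of the coordinates. For $j\in J$, let $e_j$ be the set of all indices except $j$. Then $\pi_j\sigma(v)=\rho_j(v_{e_j})$ for a surjective homomorphism $\rho_j:V_{e_j}\to G_j$. Let $\cE$ consist of the subsets of the sets $e_j$. Apply Proposition~\ref{p.faces} with $k=m$,
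\[
\cF=\{f_i\circ\pi_i\circ\sigma:\ i\in I\},\qquad\cF_{e_j}=\{f_j\circ\rho_j\},
\]
and all other $\cF_e$ empty.

For $i\in I$, let $Y_i$ be an internal subset of $X_i\cap\{f_i>0\}\cap\pi_i\sigma(V')$ with $\mu(X_i\setminus Y_i)<\eps$. For $j\in J$ we use the averaging rule of \cite{KSV09,SzS,Vena}. Take an internal set $B_j\subset V_{e_j}$, of measure less than $\eps/m$, outside which $v_e\in V_e'$ for all $e\subset e_j$. Let $Y_j$ be the internal set of $y\in X_j$ such that $B_j$ occupies less than a proportion $1/m$ of $\rho_j^{-1}(y)$. By Markov's inequality, $\mu(X_j\setminus Y_j)<\eps$.

Let $x\in\prod Y_i$ agree on $J$ with $s^*\in S$. For each $j\in J$, the map $v\mapsto v_{e_j}$ is a bijection from $\sigma^{-1}(s^*)$ to $\rho_j^{-1}(x_j)$. So some $v\in\sigma^{-1}(s^*)$ has $v_{e_j}\notin B_j$ for all $j\in J$. For $i\in I$, lift $x_i$ to a point of $V'$. Proposition~\ref{p.faces} now says that the $m$ functions $y\mapsto f_i(x_i+\pi_i\sigma(y))$ form a typical set. They are non-negative, and positive at $0$, so their product has positive mean. Since $\sigma$ preserves measure, this proves \eqref{e.goal}.
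\end{proof}

\section{Proof of Theorem~\ref{t.prime}: groups of prime order}\label{s.prime}

In this section $G$ is an ultraproduct of groups $\Z_{p_n}$ with $p_n\to\infty$. We suppress $n$ where possible; a statement about internal objects is meant for $\cU$-most $n$. There are uncountably many systems over $G$, but a countable set of structured functions distinguishes only countably many of them.

\begin{lemma}\label{l.count}
Let $j,r\ge1$ and let $\cF\subset\cA(G)\cap Z_j$ be countable. As $S$ runs over the subgroups of $G^r$ that project onto each coordinate, only countably many maps
\[
\cF^r\to\mathbb C,\qquad(f_1,\dots,f_r)\mapsto\E_{s\in S}\prod_lf_l(s_l)
\]
occur.
\end{lemma}

\begin{proof}
\emph{Reduction to nilsequences.} Consider the functions $\lim_\cU F(g_n(x_n)\Gamma)$, where $\cG/\Gamma$ is a fixed filtered nilmanifold of degree at most $j$, $F$ is continuous, and $g_n$ is a polynomial sequence that is $p_n$-periodic modulo $\Gamma$. They form a $*$-algebra closed under continuous functions. Let $f\in\cF$, and let $f'$ be $f$ minus its projection to the $L^2$-closure of this algebra. By Theorem~\ref{t.inverse}(ii), $\|f'\|_{U^{j+1}}=0$. So $f'\perp f$ by Lemma~\ref{l.null}, and $f'=0$. Thus $f$ is an $L^2$-limit of uniformly bounded members of the algebra.

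Substituting these approximations for the $f_l$ gives errors that tend to zero uniformly in $S$. Taking products of nilmanifolds, we obtain a countable list of internal polynomial sequences $g:\Z^r\to\cG$, of degree at most $j$ and periodic modulo $\Gamma$ under $p\Z^r$. Left translation lets us assume that $g(0)$ is the identity: first multiply on the right by an element of $\Gamma$ to make $g(0)$ bounded.

Let $L\supset p\Z^r$ be the preimage of $S$ in $\Z^r$. The \emph{distribution of $g$ on $L$} is the weak limit along $\cU$ of the distribution of $g(y)\Gamma$, as $y$ runs over a period in $L$. It suffices to show that the list of these distributions takes countably many values.

\emph{A criterion.} A horizontal character is a continuous homomorphism $\eta:\cG\to\mathbb R$ with $\eta(\Gamma)\subset\Z$. We use Theorem 8.6 of Green and Tao \cite{GTorb}, in the case of equal sides proved in the erratum. It says that if a polynomial orbit is not $\theta$-equidistributed on $\{1,\dots,R\}^r$, then there is a non-zero horizontal character $\eta$, from a finite set, such that the non-constant binomial Taylor coefficients of $\eta\circ g$ are within $O(1/R)$ of integers. The set and the constant depend only on $\theta$, $r$ and the nilmanifold. For a periodic orbit we may let $R\to\infty$. Choosing a basis of the lattice, we obtain:
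\begin{itemize}
\item[$(**)$] If $g(0)$ is the identity, $g\Gamma$ is periodic on an internal lattice $L'$, and the distribution of $g$ on $L'$ is not Haar measure, then $\eta\circ g$ is integer-valued on $L'$ for some horizontal character $\eta\ne0$.
\end{itemize}

\emph{A tree that does not depend on $L$.} We carry out the factorisation of \cite{GTorb} (for periodic orbits see \cite{CSi}) along all characters at once. Given a pair $(\cG,g)$ and a horizontal character $\eta\ne0$, let $\cG_i$ be the last group of the filtration on which $\eta$ is non-zero. Choose $\gamma\in\Gamma\cap\cG_i$ with $\eta(\gamma)\ne0$, and put
\[
P=\frac{\eta\circ g}{\eta(\gamma)},\qquad\cG'=\ker\eta,\qquad g'=g\gamma^{-P}.
\]
Then $P$ is a real polynomial of degree at most $i\le j$ with $P(0)=0$. So $g'$ is a polynomial sequence in $\cG'$ for the induced filtration, and $g'\Gamma=g\Gamma$ wherever $P$ is an integer. Call $(\cG',g')$, with the lattice $\Gamma\cap\cG'$, a child of $(\cG,g)$ with label $P$. Iterating gives a countable tree. It has finite depth, as the dimension drops at each step. Let $\cQ$ be the countable set of standard integer multiples of the labels, in the trees of all the sequences in our list.

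Call a node \emph{admissible} for $L$ if every label on the path to it has a non-zero standard integer multiple that is integer-valued on $L$. For a polynomial of degree at most $j$ vanishing at $0$, this condition is equivalent to being integer-valued on $qL$ for some standard $q\ge1$. This is because the coefficients of an integer-valued polynomial, in a basis of the lattice, lie in $\frac1{j!}\Z$.

Take an admissible node $(\cG',g')$ with no admissible child. Then $g'\Gamma=g\Gamma$ on some $qL$. By $(**)$, the distribution of $g'$ on $qL$ is Haar measure on $\cG'/(\Gamma\cap\cG')$. As $q$ is invertible modulo $p$, the distributions of $g$ on $L$ and on $qL$ coincide. So the distribution of $g$ on $L$ is Haar measure on $\cG'\Gamma/\Gamma$. It follows that the whole list of distributions is determined by $\cQ\cap M(L)$, where $M(L)$ is the internal group of real polynomials of degree at most $j$ that are integer-valued on $L$.

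\emph{Counting.} We have $M(\Z^r)\le M(L)\le M(p\Z^r)$. The index of the first group in the last is the determinant of $P\mapsto P(p\,\cdot)$, which is $p^\ell$ with $\ell$ depending only on $j$ and $r$. So chains of internal subgroups between them have length at most $\ell$. Adjoining elements one at a time, we find a set of at most $\ell$ members of $\cQ\cap M(L)$ that, together with $M(\Z^r)$, generates an internal group $M_0\le M(L)$ containing $\cQ\cap M(L)$. Then $\cQ\cap M(L)=\cQ\cap M_0$ is determined by a finite subset of the countable set $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.prime}]
Suppose that for some $m,\eps$ there is a counterexample with $\delta=1/n$ for every $n$. Then $p_n^m>n$, so $p_n\to\infty$. Take the ultraproduct.

We claim that the patterns $(S;\pi_1,\dots,\pi_m)$, with $S\le G^m$ of finite complexity, form a tame family. Fix $j$, a countable $\Lambda\le\Xi_j(G)$ and a representative $\chi^\xi$ of each $\xi\in\Lambda$. We have $\sum\pi_i^*\xi_i=0$ exactly when one of the functions $\prod_i\chi^{\xi_i}_{a_i}\circ\pi_i$ has non-zero $U^j$ seminorm on $S$. The $2^j$-th power of this seminorm is an average of the kind in Lemma~\ref{l.count}, over the subgroup
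\[
\{(\pi_i(s+\omega\cdot h))_{i,\omega}:\ s\in S,\ h\in S^j\}\le G^{m2^j},
\]
with $\cF$ consisting of the entries of the $\chi^\xi$ and their conjugates. This proves the claim.

Let $f_i\ge0$ represent $\E(1_{X_i}|Z_m)$, and let $G'$ be given by Proposition~\ref{p.nil} for this family and these functions. Choose internal sets $Y_i\subset X_i\cap G'\cap\{f_i>0\}$ with $\mu(X_i\setminus Y_i)<\eps$. For every $S$ of finite complexity and every $x\in\prod Y_i$, Lemma~\ref{l.vn} and typicality give
\[
\E_{s\in S}\prod_i1_{X_i}(x_i+s_i)=\E_{s\in S}\prod_if_i(x_i+s_i)>0 .
\]
But the counterexamples supply an $S$ and an $x\in\prod Y_i$ for which the left side is zero.
\end{proof}

\section{Proofs of Propositions~\ref{p.sharp} and~\ref{p.five}}\label{s.examples}

\subsection{Dependent variables}

The construction is a version of the address function, in which one part of a point selects the coordinate that is read.

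\begin{proof}[Proof of Proposition~\ref{p.sharp}]
Fix an even integer $L>2/\delta$. Every sufficiently large finite abelian group has a quotient $Q$ of one of the two types below. In each case we construct a set $B\subset Q$ with $|B|\ge|Q|/4$ and an injection $\tau:B\to Q\setminus B$ such that
\begin{equation}\label{e.address}
|(B+\tau(y)-y)\cap\tau(B)|<\delta|Q|\qquad\text{for all }y\in B.
\end{equation}

Suppose that $Q=\Z_N$ with $N\ge L^{L+1}$. Let $N'$ be the largest multiple of $L^{L+1}$ not exceeding $N$. Write $0\le y<N'$ in base $L$, with digits $y_0,y_1,\dots$, and call $a=y_L$ its address. Let $B$ consist of those $y$ for which $y_a$ is even, and put $\tau(y)=y+L^a$. Adding $L^t$, with $t<L$, takes $y$ out of $B$ only if $a=t$ or $y_t=L-1$. So the left side of \eqref{e.address} is at most $2N/L$.

Suppose that $Q=\Z_p^{L+p^L}$ for a prime $p$. Write its elements as $y=(a,(y_t)_{t\in\Z_p^L})$ with $a\in\Z_p^L$. Let $B$ consist of those $y$ for which $y_a$ is an even number in $[0,p-2]$, and let $\tau$ add $1$ to $y_a$. Adding $1$ to $y_t$ takes $y$ out of $B$ only if $a=t$, so \eqref{e.address} holds again.

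Now choose $j\ne i$ with $[G_i\times G_j:\pi_{ij}(S)]>K$. If $K$ is large, the quotient $(G_i\times G_j)/\pi_{ij}(S)$ maps onto such a group $Q$. This gives surjections $\rho_i:G_i\to Q$ and $\rho_j:G_j\to Q$ with $\rho_i(s_i)=\rho_j(s_j)$ for $s\in S$. Put $X_j=\rho_j^{-1}(B)$, $X_i=\rho_i^{-1}(\tau(B))$ and $X_l=G_l$ otherwise. For $y\in B$, choose a vector $b(y)$ supported on the $i$-th coordinate with $\rho_i(b(y)_i)=\tau(y)-y$. By \eqref{e.address}, $\dens(X,b(y)+S)<\delta$.

Choose $s\in S$ uniformly subject to $y:=\rho_j(s_j)\in B$, and let $x=s+b(y)\in X$. The map $s_i\mapsto x_i$ is injective because $\tau$ is. So each coordinate $x_l$ takes any given value with probability at most $4/|G_l|$. Any $1/(5m)$-reduction of $X$ therefore contains $x$ with positive probability, and so violates \eqref{e.removal}.
\end{proof}

\subsection{Five variables in characteristic two}

We use a linear code to isolate a point in a Hamming shell. A similar use of codes appears in the work of Alon, Moitra and Sudakov on induced matchings \cite{AMS}. Here the isolation achieved at one level is passed on to the next.

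\begin{proof}[Proof of Proposition~\ref{p.five}]
Let $a$ be a large even constant, let $a_t=a+2t$, and let $T\ge1$ be arbitrary. Put $G=E_0\times\dots\times E_{T+1}$, where $E_t=\F_2^{n_t}$ and
\[
n_0=2a_0,\qquad n_t=3a_{t-1}+2a_t\quad(1\le t\le T),\qquad n_{T+1}=3a_T .
\]
Let $B$ be the set of $z=(z^0,\dots,z^{T+1})$ such that $z^0=0$ and, for $1\le t\le T$, the Hamming weight of $z^t$ is within $n_t/1000$ of $n_t/2$. By Hoeffding's inequality, the weight conditions fail with total probability at most $\sum_{t\ge1}2\exp(-2n_t/10^6)$. This is less than $1/2$ for large $a$, uniformly in $T$. So $|B|\ge2^{-2a-1}|G|$.

Fix $x=(x_i)_{i\in\Z_5}\in B^5$. For $1\le t\le T$, the vector $x_i^t$ has at least $0.499n_t$ zeros. There are at most $2^{0.03n_t}$ vectors of weight at most $n_t/500$, and $2a_t\le0.45n_t$. A greedy choice of basis therefore gives a subspace $C_{i,t}\le E_t$ of dimension $2a_t$, supported on the zeros of $x_i^t$, whose non-zero vectors have weight greater than $n_t/500$. Adding a non-zero vector of $C_{i,t}$ to $x_i^t$ violates the weight condition.

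Let $U=\prod_{t=0}^T\prod_{r\in\Z_5}U_{t,r}$, where $U_{t,r}=\F_4^{a_t/2}$. For each $i$, choose an $\F_2$-linear isomorphism $L_i:G\to U$ that maps $E_t$ onto
\[
\prod_{r\notin\{i,i+1\}}U_{t-1,r}\ \times\ U_{t,i}\times U_{t,i+1},
\]
where factors with first index $-1$ or $T+1$ are omitted. We can do this so that $L_i(C_{i,t})=U_{t,i}\times U_{t,i+1}$ for $1\le t\le T$. Let $(\lambda_i:\lambda_i')$ be the five points of the projective line over $\F_4$, and put
\[
S=\bigl\{\bigl(L_i^{-1}(\lambda_iu+\lambda_i'u')\bigr)_{i\in\Z_5}:\ u,u'\in U\bigr\}.
\]
Each $\pi_{ij}:S\to G^2$ is bijective, so $S$ has finite complexity.

Suppose that $s\in S$ corresponds to $(u,u')$ and that $x+s\in B^5$. We show by induction on $t\le T$ that $s_i^t=0$ for all $i$. This is clear for $t=0$. If it holds for $t$, then the $(t,r)$-coordinate of $\lambda_iu+\lambda_i'u'$ vanishes for both $i=r$ and $i=r-1$. Hence $u_{t,r}=u'_{t,r}=0$ for every $r$. If $t<T$, it follows that $s_i^{t+1}\in C_{i,t+1}$, and the weight condition forces $s_i^{t+1}=0$. In the end $u=u'=0$, so $s=0$.
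\end{proof}

\section{Conclusions and final comments}

Theorem~\ref{t.main} and Proposition~\ref{p.sharp} determine, for every system, which variables can be translated freely after the deletion has been made. Theorem~\ref{t.prime} and Proposition~\ref{p.five} show that the freedom to choose the coefficients afterwards depends on the group.

Our proofs use ultraproducts and give no explicit value of $\delta$. We also leave two cases undecided. The first is whether Theorem~\ref{t.prime} extends to all cyclic groups; the proof of Lemma~\ref{l.count} uses the boundedness of chains of subgroups, which fails when the order has many prime factors. The second is whether, with three or four variables, one deletion serves all systems of finite complexity in every finite abelian group.

\end{document}
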